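\documentclass{amsart}
\usepackage{amsmath, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\tu}{\tilde u}
\newcommand{\tw}{\tilde w}
\newcommand{\tB}{\tilde B}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title[Extinction profile without barriers]{On the extinction profile of
fast diffusion without pointwise barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe solutions of $u_t=\Delta u^m$ on $\R^N$, $N\ge3$,
$0<m<\frac{N-2}{N}$, near the vanishing time $T$ of a Barenblatt solution.
Daskalopoulos and Sesum proved convergence to a Barenblatt profile for data
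trapped between two Barenblatt solutions, and later convergence theorems have
kept the pointwise upper bound. We remove both bounds. For every integrable
perturbation of a Barenblatt datum, however large, the rescaled solution
converges to a Barenblatt profile plus a Dirac mass. The weight of the Dirac
mass is the mass left at time $T$, and we give a variational formula for it in
terms of the datum. Hence the vanishing profile is a Barenblatt solution in
$L^1_{\loc}$ if and only if the solution vanishes at $T$.

The data with this property form a convex set. For bounded data the convergence
is uniform, and then holds in relative error, if and only if the datum is not a
maximal element of this set. The transition is sharp, and at the threshold
there are smooth solutions which vanish at $T$ while their rescalings blow up.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

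This paper concerns nonnegative solutions of the fast diffusion problem
\begin{equation}\label{eqn-u}
\begin{cases}
u_t=\Delta u^m & \mbox{in } \R^N\times(0,\infty),\\
u(\cdot,0)=u_0\in L^1_{\loc}(\R^N),
\end{cases}
\end{equation}
with $N\ge3$ and $0<m<(N-2)/N$. A solution always means the unique strong
solution of Herrero and Pierre \cite{HP}; if it vanishes in finite time, it is
continued by zero. For $m=(N-2)/(N+2)$ the equation is the Yamabe flow of the
metric $u^{4/(N+2)}dx^2$.

Fix $T>0$ and set
$$\mu=\frac2{1-m}\in(2,N),\qquad \gamma=\frac1{N-2-Nm}>0,\qquad
C^*=\frac{m\mu}{\gamma},\qquad m_*=\frac{N-4}{N-2}.$$
(The exponent called $\gamma$ in \cite{DS} has the opposite sign.) The
Barenblatt solutions which vanish at $T$ are
\begin{equation}\label{eqn-baren}
B_k(x,t)=\left(\frac{C^*(T-t)}{k\,(T-t)^{-2\gamma}+|x|^2}\right)^{\frac1{1-m}},
\qquad k\ge0,\quad t<T.
\end{equation}
The largest one, $B_0$, is singular at the origin. We put $B_\infty=0$. The
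rescaled function
\begin{equation}\label{eqn-tilu}
\tu(y,\tau)=\rho(t)^N u(\rho(t)\,y,t),\qquad \rho(t)=(T-t)^{-\gamma},\qquad
\tau=-\log(T-t),
\end{equation}
solves
\begin{equation}\label{eqn-rescaled}
\tu_\tau=\Delta\tu^m+\gamma\,\dv(y\,\tu),
\end{equation}
and $B_k$ becomes the stationary solution
$\tB_k(y)=\big(C^*/(k+|y|^2)\big)^{1/(1-m)}$. The difference of two distinct
profiles is of order $|y|^{-\mu-2}$ at infinity, so it is integrable exactly
when $m>m_*$.

Daskalopoulos and Sesum \cite[Theorems 1.1 and 1.2]{DS} proved that $\tu$
converges uniformly to some $\tB_k$ if
\begin{equation}\label{eqn-trapped}
B_{k_1}(\cdot,0)\le u_0\le B_{k_2}(\cdot,0),\qquad k_1>k_2>0,
\end{equation}
and if, in the case $m\le m_*$, also $u_0-B_k(\cdot,0)\in L^1(\R^N)$. Their
appendix relaxes the lower bound. They also showed that the upper bound cannot
simply be omitted, since a large integrable perturbation makes the solution
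live beyond $T$. Convergence in relative error and rates for trapped data were
obtained in \cite{BBDGV,BDGV,BGV}. Non-integrable perturbations were treated by
Fila, V\'azquez, Winkler and Yanagida \cite{FVWY} for $m<m_*$, and by Fila,
King and Winkler \cite{FKW} for $m=m_*$. Data below $B_0$ were studied in
\cite{FVW}, and other self-similar profiles in \cite{DKS,Hui,HK}. To our
knowledge, every theorem on convergence to $\tB_k$ in all of $\R^N$ assumes a
pointwise upper bound by a Barenblatt solution. The closest result without such
a bound is due to Daskalopoulos, King and Sesum \cite{DKS}, who showed for the
Yamabe flow that certain solutions which live longer still converge to a
self-similar profile away from the origin.

We will replace \eqref{eqn-trapped} by the one-sided integral condition
\begin{equation}\label{eqn-H}
\int_{\R^N}\big(u_0-B_0(\cdot,0)\big)_+\,dx<\infty .
\end{equation}
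It holds for all data below $B_0$ and for all their integrable perturbations.
Throughout,
$$M=M(u_0)=\int_{\R^N}u(x,T)\,dx$$
is the mass left at time $T$. Our first two theorems say that, as $t\to T$, the
solution splits into the remnant $u(\cdot,T)$ and a part which lies below
$B_0$. We begin with the integrable range.

\begin{thm}\label{thm-integrable}
Let $m_*<m<\frac{N-2}N$, $m>0$, and let $u_0\ge0$ satisfy \eqref{eqn-H}. Then
$M<\infty$, and there is a unique $k\in[0,\infty]$ with
\begin{equation}\label{eqn-k}
\int_{\R^N}(\tB_0-\tB_k)\,dy=M+\int_{\R^N}\big(B_0(\cdot,0)-u_0\big)\,dx .
\end{equation}
If $k<\infty$, that is, if $u_0-B_0(\cdot,0)\in L^1(\R^N)$, then
\begin{equation}\label{eqn-resolution}
\lim_{t\to T^-}\int_{\R^N}\big|u(x,t)-B_k(x,t)-u(x,T)\big|\,dx=0 .
\end{equation}
If $k=\infty$, the same holds with the integral taken over $|x|<L\rho(t)$, for
every $L<\infty$.

In particular $\tu\to\tB_k+M\delta_0$ in the sense of measures, and
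$\tu\to\tB_k$ in $L^1_{\loc}$ (in $L^1$ when $k<\infty$) if and only if
$u(\cdot,T)\equiv0$.
\end{thm}

In the non-integrable range the profile is selected by the tail of the datum,
and an integrable perturbation changes nothing but the Dirac mass.

\begin{thm}\label{thm-nonint}
Let $0<m\le m_*$, $N>4$, and let $u_0\ge0$ satisfy \eqref{eqn-H}. Let $w$ be
any solution with $0\le w_0\le B_0(\cdot,0)$ and $u_0-w_0\in L^1(\R^N)$, for
instance the one with $w_0=\min\{u_0,B_0(\cdot,0)\}$. Then $M<\infty$ and, for
every $L<\infty$,
\begin{equation}\label{eqn-resolution2}
\lim_{t\to T^-}\int_{|x|<L\rho(t)}\big|u(x,t)-w(x,t)-u(x,T)\big|\,dx=0 .
\end{equation}
In particular $\tu\to\tB_k$ in $L^1_{\loc}$ if and only if $\tw\to\tB_k$ in
$L^1_{\loc}$ and $u(\cdot,T)\equiv0$.
\end{thm}

Thus every convergence theorem for data below $B_0$ extends to all integrable
perturbations of those data.

Uniform convergence is a finer matter. One might expect that, for smooth data,
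it too holds whenever $u$ vanishes at $T$. This is false. The exact condition
is that the datum can be increased a little and still vanish at $T$. Here we
assume that
\begin{equation}\label{eqn-Hk}
g:=\big(u_0-B_\kappa(\cdot,0)\big)_+\in L^1(\R^N)\qquad\mbox{for some }\kappa>0.
\end{equation}
For $m>m_*$ this is the same as \eqref{eqn-H}.

\begin{thm}\label{thm-uniform}
Let $0<m<\frac{N-2}N$ and let $u_0\ge0$ satisfy \eqref{eqn-Hk}. The following
are equivalent:
\begin{enumerate}[(i)]
\item $\liminf_{\tau\to\infty}\|\tu(\cdot,\tau)\|_{L^\infty}<\infty$;
\item $\tu\le C\tB_\kappa$ for some constant $C$ and all large $\tau$;
\item $M(u_0+\ep g)=0$ for some $\ep>0$.
\end{enumerate}
If $u_0$ is bounded, they are also equivalent to
\begin{enumerate}[(i)]
\item[(iv)] $M(u_0+f)=0$ for some $0\le f\in L^1(\R^N)$, $f\not\equiv0$.
\end{enumerate}
Assume that these conditions hold. In Theorem \ref{thm-integrable} we then have
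$k>0$, and $\tu/\tB_k\to1$ uniformly on $\R^N$ if $k<\infty$. In Theorem
\ref{thm-nonint} we have $(\tu-\tw)/\tB_\kappa\to0$ uniformly on $\R^N$ if
$w_0\le B_\kappa(\cdot,0)$.
\end{thm}

The next statement covers the tails considered in \cite{DS,BBDGV,FVWY,FKW}.

\begin{cor}\label{cor-tail}
Let $0<m\le m_*$, $k>0$ and $0\le u_0=B_k(\cdot,0)+f_1+f_2$, where
$f_1\in L^1(\R^N)$ and $f_2=o(|x|^{-\mu-2})$ as $|x|\to\infty$. Then
\eqref{eqn-resolution2} holds with $w=B_k$. Moreover, either $\tu/\tB_k\to1$
uniformly on $\R^N$ or $\|\tu(\cdot,\tau)\|_{L^\infty}\to\infty$, according to
whether the conditions of Theorem \ref{thm-uniform} hold or not.
\end{cor}

All of these criteria are expressed through $M$, and $M$ can be computed from
the datum without solving \eqref{eqn-u}. Write $D_R=\{|x|<R\}$, and let
$\Gamma$ be the fundamental solution of $-\Delta$. We call $\varphi(x,s)$
\emph{admissible on $[0,t]$} if, for some $R$, it is smooth on
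$\overline{D_R}\times[0,t]$, vanishes for $|x|=R$, and satisfies
$\Delta\varphi\le0\le\varphi_s$. We extend it by zero and define its cost by
$$\cC(\varphi)=(1-m)\,m^{\frac m{1-m}}\int_0^t\!\!\int_{D_R}
|\Delta\varphi|^{\frac1{1-m}}\,\varphi_s^{-\frac m{1-m}}\,dx\,ds\in[0,\infty].$$
The integrand is taken to be $0$ where $\Delta\varphi=0$.

\begin{thm}\label{thm-formula}
For every $0\le u_0\in L^1_{\loc}(\R^N)$,
\begin{equation}\label{eqn-formula}
M(u_0)=\sup\Big\{\int u_0\,\varphi(\cdot,0)\,dx-\cC(\varphi)\ :\
\varphi\mbox{ admissible on }[0,T],\ \varphi\le1\Big\}.
\end{equation}
In particular $M$ is convex, and $u(\cdot,T)\equiv0$ if and only if
$\int u_0\,\varphi(\cdot,0)\le\cC(\varphi)$ for all $\varphi$ admissible on
$[0,T]$. This is the case whenever $\Gamma*u_0\le\Gamma*B_0(\cdot,0)$.
\end{thm}

The passage from Barenblatt behavior to the longer-lived solutions of
\cite{DS} takes place at a single point.

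\begin{cor}\label{cor-threshold}
Let $u_0$ be bounded and satisfy the conditions of Theorem \ref{thm-uniform},
for instance $u_0=B_k(\cdot,0)$ with $k>0$. Let $0\le f\in L^1\cap L^\infty$,
$f\not\equiv0$, and let $u_\lambda$ be the solution with datum $u_0+\lambda f$.
There is $\lambda^*\in(0,\infty)$ such that:
\begin{enumerate}[(i)]
\item for $0\le\lambda<\lambda^*$, the conditions of Theorem \ref{thm-uniform}
hold for $u_\lambda$;
\item for $\lambda=\lambda^*$, we have $u_\lambda(\cdot,T)\equiv0$ but
$\|\tu_\lambda(\cdot,\tau)\|_{L^\infty}\to\infty$;
\item for $\lambda>\lambda^*$, the solution $u_\lambda$ lives beyond $T$.
\end{enumerate}
\end{cor}

Case (ii) occurs, for every $m$, for smooth positive data which equal
$B_k(\cdot,0)$ outside a compact set. We do not identify the inner profile of
these threshold solutions, and we do not study rates of convergence.

Section \ref{sec-prelim} contains the basic estimates. They rest on the
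potential method of \cite{HP}, combined with the Aronson--B\'enilan inequality
as in \cite{DS}, and on a local form of the strong $L^1$ contraction of Osher
and Ralston \cite{OR}. That mass concentrated at a point does not diffuse for
these exponents goes back to Brezis and Friedman \cite{BF}. Theorems
\ref{thm-integrable} and \ref{thm-nonint} are proved in Sections
\ref{sec-integrable} and \ref{sec-noint}. In Section \ref{sec-longer} we prove
Theorem \ref{thm-formula} and show that the Newtonian potential of the solution
is a convex function of the datum, even after suitable changes of time. This
extends the comparison of potentials used by Kim and McCann \cite{KM}, and it
is the key to Theorem \ref{thm-uniform}, which is proved in Section
\ref{sec-uniform}. The duality lemma behind it is proved in the Appendix. Dual
criteria of a similar form were introduced for semilinear equations by Baras
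and Pierre \cite{BP}.

\section{Preliminary Estimates}\label{sec-prelim}

We write $u(t)$ for $u(\cdot,t)$. We fix a smooth, radially nonincreasing
function $\chi$ with $\one_{D_1}\le\chi\le\one_{D_2}$, and set
$\chi_R=\chi(\cdot/R)$. The following facts are standard; see \cite{HP,DK,V},
and \cite{Di,Sa} for (F4).

\begin{enumerate}[(F1)]
\item Solutions belong to $C([0,\infty);L^1_{\loc})$. They form an order
preserving semigroup, which commutes with increasing limits of the data. Each
solution $u$ is the increasing limit, as $R\to\infty$, of the solutions $u_R$
in $D_R$ with datum $u_0$ and zero lateral values.
\item For two solutions $u,w$ put $z=(u-w)_+$ and $Z=(u^m-w^m)_+$. Then
$z_t\le\Delta Z$ in distributions (Kato's inequality), and
$\int z(t)\le\int z(0)$. The same holds with absolute values. The contraction
also holds for the problems in $D_R$.
\item The function $t^{-1/(1-m)}u(x,t)$ is nonincreasing in $t$
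(Aronson--B\'enilan inequality).
\item A locally uniformly bounded family of solutions is locally
equicontinuous, and a locally bounded solution is smooth where it is positive.
\end{enumerate}

If $u$ is a solution, so is $\lambda u(x,\lambda^{m-1}t)$. The change of
variables \eqref{eqn-tilu} preserves integrals, and it turns Kato's inequality
into
\begin{equation}\label{eqn-kato}
z_\tau\le\Delta Z+\gamma\,\dv(y\,z).
\end{equation}
Since $2<\mu<N$ and $m\mu=\mu-2$, we have
\begin{equation}\label{eqn-potB}
\Gamma*\tB_\kappa\le C\,\tB_\kappa^m\qquad\mbox{for }\kappa\ge0.
\end{equation}

\begin{lem}\label{lem-potential}
For any two solutions and $0\le s<t$,
\begin{equation}\label{eqn-HP}
\int_s^t|u^m-w^m|\,dt'\le\Gamma*|u(s)-w(s)|\qquad\mbox{a.e.\ in }\R^N .
\end{equation}
Moreover, there is $C_0=C_0(N,m)$ such that
\begin{equation}\label{eqn-pointwise}
\tu^m(y,\tau+\sigma)\le C_0\,\big(\Gamma*\tu(\tau)\big)(e^{\gamma\sigma}y)
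\qquad\mbox{for } 1\le\sigma\le2 .
\end{equation}
\end{lem}

\begin{proof}
Let $W$ be the left side of \eqref{eqn-HP} and let $f=|u(s)-w(s)|$. Suppose
first that $u(s)$ and $w(s)$ are bounded and integrable. By (F2), the function
$W-\Gamma*f$ is subharmonic, and it is at most $W\in L^{1/m}(\R^N)$. The mean
value inequality on large balls gives $W\le\Gamma*f$. In general we replace
$u(s)$ and $w(s)$ by $\min\{u(s),j\}\one_{D_j}$ and $\min\{w(s),j\}\one_{D_j}$.
This does not increase $f$, and we conclude by Fatou's lemma.

By (F3), applied from time $s$, we have
$\int_s^tu^m\,dt'\ge(1-m)(t-s)\,u^m(t)$. So \eqref{eqn-HP} with $w=0$ gives
$(1-m)(t-s)\,u^m(t)\le\Gamma*u(s)$. If $T-s=e^\sigma(T-t)$, this becomes
\eqref{eqn-pointwise}, because $(N-2)\gamma=1+Nm\gamma$.
\end{proof}

The next lemma shows that the mass which concentrates at the origin in the
rescaled variables is exactly the mass present at time $T$.

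\begin{lem}\label{lem-core}
Assume \eqref{eqn-H}. Then $M<\infty$. Let $0<L\le\infty$, let $t_i\to T^-$,
and let $0\le w\le B_0$ be a function such that $\tu(\tau_i)-\tw(\tau_i)\to0$
in $L^1(\{\ep<|y|<L\})$ for every $\ep>0$. Then
$$\int_{|x|<L\rho(t_i)}|u(t_i)-w(t_i)-u(T)|\,dx\to0 .$$
\end{lem}

\begin{proof}
Let $K$ be the integral in \eqref{eqn-H}. By (F2),
$\int(u(s)-B_0(s))_+\le K$ for all $s$, so $M\le K$. Let $\ep\le1$ and
$R=\ep\rho(t)$. For $t\le s\le T$ we have $B_0(s)\le B_0(t)$, hence
$\int_{D_{2R}}u(s)\le K+\int_{D_2}\tB_0$. The equation and H\"older's
inequality give
$$\Big|\int(u(t)-u(T))\chi_R\Big|\le\frac C{R^2}\int_t^T\!\!\int_{D_{2R}}u^m
\le C\,(T-t)\,R^{N(1-m)-2}=C\ep^{1/\gamma}.$$
By (F3), $\int(u(T)-u(t))_+\le\big(1-(t/T)^{1/(1-m)}\big)M\to0$. Therefore
$$\limsup_{t\to T^-}\int_{|x|<\ep\rho(t)}|u(t)-u(T)|\,dx\le C\ep^{1/\gamma}.$$
Also $\int_{|x|<\ep\rho(t)}w(t)\le\int_{D_\ep}\tB_0$ and
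$\int_{|x|>\ep\rho(t)}u(T)\to0$. We add these estimates and let $\ep\to0$.
\end{proof}

By the $L^1$ contraction, it will be enough to work with data satisfying, for
some $j>0$,
\begin{equation}\label{eqn-tame}
B_j(\cdot,0)\le u_0\le B_0(\cdot,0)+j\,\one_{D_j}.
\end{equation}
Put $\tau_1=1-\log T$.

\begin{lem}\label{lem-local}
If the upper bound in \eqref{eqn-tame} holds, then
$$\tu^m(y,\tau)\le C\big(|y|^{2-\mu}+|y|^{2-N}\big)\qquad
\mbox{for }\tau\ge\tau_1 .$$
\end{lem}

\begin{proof}
By comparison we may assume that $u_0=B_0(\cdot,0)+j\one_{D_j}$. Then
$\tu-\tB_0$ is radial and nonnegative, with mass at most $j|D_j|$. By Newton's
theorem its potential is at most $j|D_j|\,\Gamma(y)$. Now use \eqref{eqn-potB}
and \eqref{eqn-pointwise}.
\end{proof}

We will also use the profiles $\tB_\kappa$ with $\kappa<0$. For every real
$\kappa$, the function $\tB_\kappa$ is a smooth stationary solution of
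\eqref{eqn-rescaled} in the connected set
$$\Omega_\kappa=\{y\ne0:\ |y|^2+\kappa>0\}.$$
For $\kappa<0$ it is larger than $\tB_0$ and blows up on
$\partial\Omega_\kappa$.

\begin{lem}\label{lem-dichotomy}
Assume \eqref{eqn-tame}. Let either $\kappa<0$, or $\kappa>0$ and $m>m_*$.
\begin{enumerate}[(i)]
\item The integral $\int_{\Omega_\kappa}(\tu-\tB_\kappa)_+\,dy$ is finite and
nonincreasing for $\tau\ge\tau_1$.
\item Every sequence $\tau_i\to\infty$ has a subsequence along which
$\tu(\tau_i)$ converges locally uniformly in $\R^N\setminus\{0\}$. Every such
limit $v_0$ satisfies either $v_0\le\tB_\kappa$ throughout $\Omega_\kappa$, or
$v_0>\tB_\kappa$ throughout $\Omega_\kappa$.
\item Every such limit satisfies $\tB_j\le v_0\le\tB_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z=(\tu-\tB_\kappa)_+$ and $Z=(\tu^m-\tB_\kappa^m)_+$ in $\Omega_\kappa$,
and let both be zero elsewhere. If $\kappa<0$, Lemma \ref{lem-local} shows that
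they vanish near $\partial\Omega_\kappa$. So in both cases, by Kato's
inequality,
$$\nu:=\Delta Z+\gamma\,\dv(yz)-z_\tau$$
is a nonnegative measure on $\R^N\times(\tau_1,\infty)$. By (F2), $z$ is
bounded in $L^1(\R^N)$: for $\kappa<0$ we use $z\le(\tu-\tB_0)_+$, and for
$\kappa>0$ we use $\tB_0-\tB_\kappa\in L^1$. Moreover
$Z\le m\tB_\kappa^{m-1}z\le C(1+|y|^2)z$. When we test with $\chi_R$ on a time
interval $(\tau',\tau'')$, the error terms are therefore at most
$C\int_{\tau'}^{\tau''}\!\int_{|y|>R}z$, which tends to $0$ as $R\to\infty$.
Hence
$$\int z(\tau'')+\nu\big(\R^N\times(\tau',\tau'')\big)\le\int z(\tau').$$
This proves (i), and it shows that $\nu$ has finite total mass.

We have $\tu\ge\tB_j$. By Lemma \ref{lem-local} and (F4), a subsequence of
$\tu(y,\tau_i+\tau)$ converges locally uniformly in
$(\R^N\setminus\{0\})\times\R$ to a smooth positive solution $v$ of
\eqref{eqn-rescaled}. The translates of $\nu$ tend to zero on compact sets.
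Thus $q=(v-\tB_\kappa)_+$ is a distributional solution in
$\Omega_\kappa\times\R$ of
$$q_\tau=\Delta(aq)+\gamma\,\dv(yq),\qquad
a=m\int_0^1\big(\theta v+(1-\theta)\tB_\kappa\big)^{m-1}d\theta .$$
The coefficient $a$ is smooth and positive, so $q$ is smooth. By the strong
maximum principle, $q(\cdot,0)$ is either identically zero or everywhere
positive in $\Omega_\kappa$. This is (ii).

For $\kappa<0$ the second alternative is impossible, since $v_0$ is bounded
near $\partial\Omega_\kappa$. Letting $\kappa\to0^-$ we obtain (iii).
\end{proof}

\section{The integrable case}\label{sec-integrable}

In this section $m>m_*$. By scaling,
$$\mathcal M(k):=\int_{\R^N}(\tB_0-\tB_k)\,dy=\mathcal M(1)\,k^{(N-\mu)/2},
\qquad 0<\mathcal M(1)<\infty,$$
so $\mathcal M$ is an increasing homeomorphism of $[0,\infty]$. In particular
\eqref{eqn-k} has at most one solution. Also,
$\|B_k(t)-B_{k'}(t)\|_{L^1}=|\mathcal M(k)-\mathcal M(k')|$ for $t<T$ and
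finite $k,k'$.

\begin{proof}[Proof of Theorem \ref{thm-integrable}]
\emph{Step 1: data satisfying \eqref{eqn-tame}.} Let $v_0=\lim\tu(\tau_i)$ be a
limit as in Lemma \ref{lem-dichotomy}, and put $\zeta=C^*v_0^{m-1}-|y|^2$. Then
$0\le\zeta\le j$. For every $\kappa>0$, either $\zeta\ge\kappa$ everywhere or
$\zeta<\kappa$ everywhere. So $\zeta$ is a constant $k\in[0,j]$, and
$v_0=\tB_k$.

No mass is lost at infinity. Indeed, given $\delta>0$, choose $b>0$ with
$\int_{|y|^2>b}(\tu(\tau_1)-\tB_0)_+\le\delta$. Lemma \ref{lem-dichotomy}(i)
with $\kappa=-b$ gives, for $\tau\ge\tau_1$ and $L^2>b$,
$$\int_{|y|>L}|\tu(\tau)-\tB_k|\,dy\le\delta+\int_{|y|>L}(\tB_{-b}-\tB_j)\,dy,$$
and the last integral tends to $0$ as $L\to\infty$. Thus $\tu(\tau_i)\to\tB_k$
in $L^1(\{|y|>\ep\})$ for all $\ep>0$. By Lemma \ref{lem-core},
\eqref{eqn-resolution} holds along the sequence $t_i$.

Both $u$ and $B_k$ lie above $B_j$. Hence
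$|u^m-B_k^m|\le C(1+|x|^2)|u-B_k|$ on compact subintervals of $[0,T)$. Testing
the equations with $\chi_R$ and letting $R\to\infty$, we see that
$\int(u(t)-B_k(t))$ is constant on $[0,T)$. Along $t_i$ it tends to $M$. This
is \eqref{eqn-k}. So $k$ does not depend on the sequence, and
\eqref{eqn-resolution} follows.

\emph{Step 2: $u_0-B_0(\cdot,0)\in L^1$.} The data
$$u_0^j=\max\big\{B_j(\cdot,0),\ \min\{u_0,\,B_0(\cdot,0)+j\one_{D_j}\}\big\}$$
satisfy \eqref{eqn-tame}. They converge pointwise to $u_0$, and
$|u_0^j-u_0|\le|u_0-B_0(\cdot,0)|$. So $\|u_0^j-u_0\|_{L^1}\to0$, and by (F2)
$\|u^j(t)-u(t)\|_{L^1}\to0$ uniformly for $t\ge0$. In particular the right side
of \eqref{eqn-k} for $u_0^j$ converges to that for $u_0$. Hence the
corresponding $k_j$ converge to a finite $k$ which satisfies \eqref{eqn-k}, and
$\|B_{k_j}(t)-B_k(t)\|_{L^1}\to0$ uniformly for $t<T$. Therefore
\eqref{eqn-resolution} passes to the limit.

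\emph{Step 3: $\int(B_0(\cdot,0)-u_0)=\infty$.} Now \eqref{eqn-k} holds with
$k=\infty$. Step 2 applies to
$u_0^j=\max\{u_0,B_0(\cdot,0)\one_{\{|x|>j\}}\}$. We have
$\mathcal M(k_j)\ge\int(B_0(\cdot,0)-u_0^j)\to\infty$, so $k_j\to\infty$. Since
$u\le u^j$, for every $j$,
$$\limsup_{\tau\to\infty}\int_{\ep<|y|<L}\tu\,dy\le\int_{D_L}\tB_{k_j}\,dy .$$
The left side is thus zero, and Lemma \ref{lem-core} applies with $w=0$.

Finally, $\rho(t)^Nu(\rho(t)\,\cdot,T)$ has mass $M$ and converges to
$M\delta_0$. This gives the last assertion of the theorem.
\end{proof}

\section{The non-integrable case}\label{sec-noint}

Here $m\le m_*$, which means $\mu\le N-2$. In \cite{DS} the contraction is
measured with a weight which is independent of time and becomes constant at
$m=m_*$. We use a time dependent weight, in the spirit of the barriers of
\cite{FKW}. Set
$$a_0(y)=m\tB_0^{m-1}=\frac\gamma\mu\,|y|^2 .$$

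\begin{lem}\label{lem-weight}
For $|y|\ge\ep$ and $\sigma\ge1$ let
$$\phi(y,\sigma)=\frac{\sigma^{4/5}}{\sigma+c\,h^2},\qquad
h=3+\log\frac{|y|}\ep,\qquad c=\frac\mu{10\gamma}.$$
Then $0<\phi\le\sigma^{-1/5}$, $|\phi_\sigma|\le\phi$,
$|y|\,|\nabla\phi|\le\phi$, and
$$\Delta\phi\le0,\qquad \phi_\sigma\ge a_0\,\Delta\phi-\gamma\,y\cdot\nabla\phi .$$
\end{lem}

\begin{proof}
Put $E=\sigma+ch^2$ and $q=ch^2/E\in(0,1)$, so that $1/E=(1-q)/\sigma$. Then
$$\frac{\phi_\sigma}\phi=\frac{q-1/5}\sigma,\qquad
\frac{\phi_h}\phi=-\frac{2ch}E=-\frac{2q}h,\qquad
\frac{\phi_{hh}}\phi=\frac{2c}E\,(4q-1).$$
The first three bounds follow. Since $h\ge3$,
$$|y|^2\Delta\phi=\phi_{hh}+(N-2)\phi_h
=\frac{2c\,\phi}E\,\big(4q-1-(N-2)h\big)\le0 .$$
Finally, using $\phi_h\le0$, $\mu\le N-2$ and $(1-q)(4q-1)\le5q-1$,
$$a_0\Delta\phi-\gamma y\cdot\nabla\phi
=\frac\gamma\mu\big(\phi_{hh}+(N-2-\mu)\phi_h\big)
\le\frac{(1-q)(4q-1)}{5\sigma}\,\phi\le\phi_\sigma .\qedhere$$
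\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nonint}]
By \eqref{eqn-H}, the data $\min\{u_0,B_0(\cdot,0)+j\one_{D_j}\}$ converge to
$u_0$ in $L^1$. By (F2) we may therefore assume that
$u_0\le B_0(\cdot,0)+j\one_{D_j}$. Put $z=|\tu-\tw|$, $Z=|\tu^m-\tw^m|$ and
$K=\|u_0-w_0\|_{L^1}$, so that $\int z\le K$. By Lemma \ref{lem-core} it is
enough to show that $z\to0$ in $L^1_{\loc}(\R^N\setminus\{0\})$.

Apply Lemma \ref{lem-dichotomy}(iii) to the datum $B_0(\cdot,0)+j\one_{D_j}$.
It shows that $\tu\le\tB_0+o(1)$ as $\tau\to\infty$, locally uniformly in
$\R^N\setminus\{0\}$. Also $\tw\le\tB_0$. In the same locally uniform sense,
then,
\begin{equation}\label{eqn-Zlower}
Z\ge m\max\{\tu,\tw\}^{m-1}z\ge(a_0-o(1))\,z .
\end{equation}

Fix $S>1$ and $0<\ep<1<L$, and let $\eta=1-\chi_\ep$. For large $\tau$ we test
\eqref{eqn-kato} on the time interval $\tau-S\le\tau'\le\tau$ with
$$\phi(y,1+\tau-\tau')\,\eta(y)\,\chi_R(y).$$
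There are three groups of terms.

The terms in which no cut-off function is differentiated have the integrand
$$\eta\,\chi_R\,\big(-z\phi_\sigma+Z\Delta\phi-\gamma z\,y\cdot\nabla\phi\big).$$
By \eqref{eqn-Zlower} and Lemma \ref{lem-weight}, this is at most $o(1)\,z$ on
$\ep\le|y|\le L$. On $|y|>L$ it is at most $(1+\gamma)\,z\,\phi$, because
$\Delta\phi\le0$.

Among the terms in which $\eta$ is differentiated, the drift term
$-\gamma z\phi\,y\cdot\nabla\eta$ is nonpositive. The others are bounded by
$C\ep^{-2}Z\,\one_{D_{2\ep}}$. Since $Z\le z^m$, H\"older's inequality bounds
their integral by $CK^mS\,\ep^{1/\gamma}$.

Let $\omega(R)$ be the supremum of $\phi$ over $|y|\ge R$ and
$1\le\sigma\le1+S$, so that $\omega(R)\to0$ as $R\to\infty$. The terms in which
$\chi_R$ is differentiated contribute at most
$$C\,\omega(R)\int_{\tau-S}^\tau\int_{D_{2R}}\big(R^{-2}Z+z\big)\,dy\,d\tau'.$$
The double integral stays bounded as $R\to\infty$. This follows from
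\eqref{eqn-HP} and the bound $\int_{D_{2R}}\Gamma*f\le CR^2\|f\|_{L^1}$. So
these terms tend to zero.

We let $R\to\infty$, then $\tau\to\infty$, then $L\to\infty$, and obtain
$$\limsup_{\tau\to\infty}\int z(y,\tau)\,\phi(y,1)\,\eta(y)\,dy
\le K\,S^{-1/5}+CK^mS\,\ep^{1/\gamma},$$
with $C=C(N,m)$. Now choose $\ep=S^{-2\gamma}$. On a fixed compact set
$F\subset\R^N\setminus\{0\}$ we have $\phi(y,1)\,\eta(y)\ge c_F(\log S)^{-2}$
for large $S$. Hence
$$\limsup_{\tau\to\infty}\int_Fz\,dy\le C_F\,(\log S)^2\big(KS^{-1/5}+K^mS^{-1}\big),$$
and the right side tends to zero as $S\to\infty$. This proves
\eqref{eqn-resolution2}. The last assertion follows, because for $M>0$ the
functions $\tu(\tau)$ are not uniformly integrable near the origin.
\end{proof}

\section{Solutions that live longer}\label{sec-longer}

We now determine which solutions survive at time $T$. The main tool is the
following lemma, proved in the Appendix. Given $0\le h\in C_c^\infty(\R^N)$ and
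a ball $D_R$ containing its support, let $\psi_R$ be the solution of
$-\Delta\psi_R=h$ in $D_R$ with zero boundary values, extended by zero. As
$R\to\infty$, $\psi_R$ increases to $\Gamma*h$. Recall the Dirichlet
approximations $u_R$ from (F1).

\begin{lem}\label{lem-dual}
Let $u$ be a solution of \eqref{eqn-u} and let $t>0$.
\begin{enumerate}[(i)]
\item For every $\varphi$ admissible on $[0,t]$,
$$\int u(t)\,\varphi(t)\ge\int u_0\,\varphi(0)-\cC(\varphi).$$
\item For every $\delta>0$ there is an admissible $\varphi$ on
$\overline{D_R}\times[0,t]$, of finite cost and with $\varphi(t)=\psi_R$, such
that
$$\int u_R(t)\,\psi_R\le\int u_0\,\varphi(0)-\cC(\varphi)+\delta .$$
\end{enumerate}
\end{lem}

\begin{prop}\label{prop-convex}
Let $u,u^1,u^2$ be solutions with $\Gamma*u_0^i\in L^1_{\loc}$ for $i=1,2$. Let
$\lambda_i,\sigma_i>0$ satisfy
$\lambda_1\sigma_1^{1/(1-m)}+\lambda_2\sigma_2^{1/(1-m)}\le1$. If
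$\Gamma*u_0\le\lambda_1\Gamma*u_0^1+\lambda_2\Gamma*u_0^2$, then for all $t>0$
$$\Gamma*u(t)\le\lambda_1\,\Gamma*u^1(\sigma_1t)+\lambda_2\,\Gamma*u^2(\sigma_2t).$$
\end{prop}

\begin{proof}
Put $\bar u_0=\lambda_1u_0^1+\lambda_2u_0^2$. Fix $h$, $R$ and $\delta$, take
$\varphi$ from Lemma \ref{lem-dual}(ii), and let
$H=-\one_{D_R}\Delta\varphi(0)\ge0$. The function $\Gamma*H-\varphi(0)$ is the
potential of the surface measure on $\partial D_R$ with density
$|\partial_\nu\varphi(0)|$. In the same way, $\Gamma*h-\psi_R$ is the potential
of the density $|\partial_\nu\psi_R|$. Since $0\le\varphi(0)\le\psi_R$, the
first density is the smaller one, and
$$\varphi(0)\le\Gamma*H\le\varphi(0)+\Gamma*h-\psi_R .$$
Therefore
$$\int u_0\,\varphi(0)\le\int H\;\Gamma*u_0\le\int H\;\Gamma*\bar u_0
\le\int\bar u_0\,\varphi(0)+e_R,$$
where $e_R=\int\bar u_0\,(\Gamma*h-\psi_R)$. As
$\int\bar u_0\;\Gamma*h=\int h\;\Gamma*\bar u_0<\infty$, dominated convergence
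gives $e_R\to0$ as $R\to\infty$.

The function $\varphi(x,s/\sigma_i)$ is admissible on $[0,\sigma_it]$, with
cost $\sigma_i^{1/(1-m)}\cC(\varphi)$. By both parts of Lemma \ref{lem-dual},
\begin{align*}
\int u_R(t)\,\psi_R&\le\sum_{i}\lambda_i\Big(\int u_0^i\,\varphi(0)
-\sigma_i^{\frac1{1-m}}\cC(\varphi)\Big)+e_R+\delta\\
&\le\sum_i\lambda_i\int u^i(\sigma_it)\,\psi_R+e_R+\delta .
\end{align*}
Let $\delta\to0$ and $R\to\infty$. We find
$\int h\;\Gamma*u(t)\le\sum_i\lambda_i\int h\;\Gamma*u^i(\sigma_it)$, and
$h\ge0$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-formula}]
By Lemma \ref{lem-dual}(i), the supremum in \eqref{eqn-formula} is at most $M$.
Given $r>0$, choose a radial $h\ge0$ supported in $\{r<|x|<2r\}$ and normalized
so that $\Gamma*h=1$ on $D_r$. Then $\psi_R\le\Gamma*h\le1$. By Lemma
\ref{lem-dual}(ii) and monotone convergence in $R$, the supremum is at least
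$\int u(T)\;\Gamma*h\ge\int_{D_r}u(T)$. Letting $r\to\infty$ gives
\eqref{eqn-formula}.

As a supremum of affine functions, $M$ is convex. The criterion for $M=0$
follows from $\cC(\lambda\varphi)=\lambda\,\cC(\varphi)$. The last assertion is
Proposition \ref{prop-convex} with $u^1=u^2=B_0$, $\lambda_i=1/2$ and
$\sigma_i=1$.
\end{proof}

\begin{rem}
Hypothesis \eqref{eqn-H} is sharp in two senses. Note first that $M=\infty$
forces $\int_{D_1}\tu\,dy\to\infty$, by (F3).

(a) Let $m>m_*$ and $(B_0(\cdot,0)-u_0)_+\in L^1$. If \eqref{eqn-H} fails, then
\eqref{eqn-k} for the data $u_0^j=\min\{u_0,B_0(\cdot,0)+j\one_{D_j}\}$ gives
$M\ge\int(u_0^j-B_0(\cdot,0))\to\infty$. So in the integrable range the
behavior is now decided whenever $\int(u_0-B_0(\cdot,0))$ has a value in
$[-\infty,\infty]$.

(b) For no $m$ can one insert in \eqref{eqn-H} a bounded weight which tends to
zero at infinity. Take $0\le f\in C_c^\infty$ with $M(f)>0$, and let
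$u_0=B_k(\cdot,0)+\sum_if(\cdot-x_i)$ with $|x_i|\to\infty$ fast enough. The
weighted integral is finite, while $M=\infty$ by comparison with each bump.
\end{rem}

\section{Uniform convergence}\label{sec-uniform}

The proof of Theorem \ref{thm-uniform} uses two lemmas. The first one shows
that boundedness of $\tu$ is stable.

\begin{lem}\label{lem-stable}
Given $\kappa,K,A>0$, there is $\delta>0$ with the following property. Suppose
that $\int(u_0-B_\kappa(\cdot,0))_+\le K$, that $\tu(\tau_0)\le A$, and that
$$\int_{\R^N}(\tu(\tau)-A)_+\,dy\le\delta\qquad\mbox{for all }\tau\ge\tau_0 .$$
Then $\tu$ and $\Gamma*\tu$ are bounded on $\R^N\times[\tau_0+1,\infty)$. In
particular $u(T)\equiv0$.
\end{lem}

\begin{proof}
We use the elementary inequality
$\|\Gamma*f\|_{\infty}\le C_N\|f\|_{1}^{2/N}\|f\|_{\infty}^{1-2/N}$. Since
$\int(\tu-\tB_\kappa)_+\le K$, it gives
$$\Gamma*\min\{\tu,A\}\le P:=\|\Gamma*\tB_\kappa\|_\infty+C_NK^{2/N}A^{1-2/N}.$$
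Let $A'=\max\{A,(C_0(P+1))^{1/m}\}$, and define $\delta$ by
$C_N\delta^{2/N}(A')^{1-2/N}=1$. If $\tu(\tau)\le A'$ at some $\tau\ge\tau_0$,
then $\Gamma*\tu(\tau)\le P+1$. By \eqref{eqn-pointwise}, $\tu\le A'$ on the
time interval $[\tau+1,\tau+2]$. Induction completes the proof.
\end{proof}

The second lemma is where convexity enters. If a datum lies strictly between a
good datum and one which merely vanishes at $T$, then the contribution of the
latter can be made to vanish early.

\begin{lem}\label{lem-gain}
Let $u_0^1$ and $u_0^2$ satisfy \eqref{eqn-H}, with $u^1(T)\equiv0$. Suppose
that
$$\Gamma*u_0\le\theta\,\Gamma*u_0^1+(1-\theta)\,\Gamma*u_0^2
\qquad\mbox{for some }0<\theta<1 .$$
Then there are $C,d>0$ such that, for all large $\tau$,
$$\tu^m(y,\tau+d)\le C\,\big(\Gamma*\tu^2(\tau)\big)(e^{\gamma d}y),$$
where $\tu^2$ is the rescaling of the solution $u^2$.
\end{lem}

\begin{proof}
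Condition \eqref{eqn-H} and (F2) make the potentials of $u^1(s)$ and $u^2(s)$
locally integrable. By Proposition \ref{prop-convex} with
$\sigma_1=\sigma_2=1$, the inequality between the potentials persists at every
time $s<T$. Choose $\sigma_1>1>\sigma_2>0$ with
$$\theta\,\sigma_1^{\frac1{1-m}}+(1-\theta)\,\sigma_2^{\frac1{1-m}}\le1 .$$
We apply the proposition again, starting at time $s$, for the duration
$\ell=(T-s)/\sigma_1$. As $u^1(s+\sigma_1\ell)=u^1(T)\equiv0$, we get
$$\Gamma*u(s+\ell)\le\Gamma*u^2(s+\sigma_2\ell).$$
The ratio of $T-s-\sigma_2\ell$ to $T-s-\ell$ is
$e^{d_0}:=(\sigma_1-\sigma_2)/(\sigma_1-1)$, which does not depend on $s$. In
the rescaled variables this says that
$$\big(\Gamma*\tu(\tau+d_0)\big)(y)\le e^{(N-2)\gamma d_0}
\big(\Gamma*\tu^2(\tau)\big)(e^{\gamma d_0}y)$$
for all large $\tau$. Now \eqref{eqn-pointwise} gives the claim with
$d=d_0+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-uniform}]
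Let (i$'$) be the statement that $\tu$ is uniformly bounded for large $\tau$.
Clearly (ii) implies (i$'$), and (i$'$) implies (i).

\emph{(i) implies (i$'$).} Let $\tu(\tau_i)\le A$ with $\tau_i\to\infty$. Then
$u(t_i)\to0$ uniformly, so $M=0$. If $m\le m_*$, Theorem \ref{thm-nonint} with
$w_0=\min\{u_0,B_\kappa(\cdot,0)\}$ gives $\tu-\tw\to0$ in $L^1_{\loc}$, where
$\tw\le\tB_\kappa$. If $m>m_*$, then $\tu\to\tB_k$ in $L^1_{\loc}$; hence
$\tB_k\le A$ and $k>0$. In both cases, after increasing $A$, we have
$(\tu-A)_+\to0$ in $L^1_{\loc}$.

Let $u^j$ have datum $u_0^j=\min\{u_0,B_0(\cdot,0)+j\one_{D_j}\}$. By Lemma
\ref{lem-local}, its rescaling is at most $A$ for $|y|>L_j$ and
$\tau\ge\tau_1$. So $\int_{|y|>L_j}(\tu-A)_+\le\|u_0-u_0^j\|_{L^1}$, which is
small for large $j$. Hence $\int_{\R^N}(\tu-A)_+\to0$, and Lemma
\ref{lem-stable} applies with $\tau_0=\tau_i$ for $i$ large.

\emph{(i$'$) implies (iii).} Suppose that $\tu\le A$ for all times
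$t\in[t_0,T)$, and fix $t'\in(t_0,T)$, with rescaled time $\tau'$. Let $u^\ep$
have datum $u_0+\ep g\le(1+\ep)u_0$. By comparison and scaling,
$$u^\ep(t')\le(1+\ep)\,u\big((1+\ep)^{m-1}t'\big).$$
So for small $\ep$ we have $\tu^\ep(\tau')\le A_1$, with $A_1\ge A$ independent
of $\ep$. By (F2), $\int(\tu^\ep-A_1)_+\le\ep\|g\|_{L^1}$ for $\tau\ge\tau'$.
Lemma \ref{lem-stable}, with $K=2\|g\|_{L^1}+1$, gives $u^\ep(T)\equiv0$ for
small $\ep$.

\emph{(iii) implies (ii).} Put $u_0^1=u_0+\ep g$,
$u_0^2=u_0-g=\min\{u_0,B_\kappa(\cdot,0)\}$ and $\theta=1/(1+\ep)$. Then
$u_0=\theta u_0^1+(1-\theta)u_0^2$, and the rescaling of $u^2$ is at most
$\tB_\kappa$. Lemma \ref{lem-gain} and \eqref{eqn-potB} give (ii).

\emph{(i$'$) implies (iv) for bounded $u_0$.} Let $0\le f\in L^1\cap L^\infty$.
For $\ep\le1$ the solutions with data $u_0+\ep f$ are bounded by
$\|u_0\|_\infty+\|f\|_\infty$, and they stay within $\ep\|f\|_{L^1}$ of $u$ in
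$L^1$. As above, Lemma \ref{lem-stable} shows that
\begin{equation}\label{eqn-open}
M(u_0+\ep f)=0\qquad\mbox{for all small }\ep>0 .
\end{equation}

\emph{(iv) implies (i$'$) for bounded $u_0$.} By comparison we may assume that
$f$ is bounded and has compact support. Let $g_r=g\one_{D_r}$ and
$u_0^2=u_0-g_r$. Take $A=\max\{\tB_\kappa(0),T^{-N\gamma}\|u_0\|_\infty\}$. The
rescaled solution $\tu^2$ is at most $A$ initially, and
$$\int(\tu^2-A)_+\le\int\big(u_0^2-B_\kappa(\cdot,0)\big)_+=\int_{|x|\ge r}g .$$
We fix $r$ so large that Lemma \ref{lem-stable} applies to $u^2$. Then
$\Gamma*\tu^2$ is uniformly bounded for large $\tau$.

We have $\Gamma*g_r\le C(1+|x|)^{2-N}$ and $\Gamma*f\ge c(1+|x|)^{2-N}$. So for
$\theta$ close to $1$ we have $(1-\theta)\,\Gamma*g_r\le\theta\,\Gamma*f$, that
is,
$$\Gamma*u_0\le\theta\,\Gamma*(u_0+f)+(1-\theta)\,\Gamma*u_0^2 .$$
Lemma \ref{lem-gain} with $u_0^1=u_0+f$ gives (i$'$).

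\emph{Convergence in relative error.} Assume (ii). If $m>m_*$, we have seen
that $k>0$; suppose that $k<\infty$ and put $w=B_k$. If $m\le m_*$, let $w$ be
as in the statement. In both cases $\tu,\tw\le C\tB_\kappa$ for large $\tau$,
and $\tu-\tw$ is bounded in $L^1$ and tends to $0$ in $L^1_{\loc}$. By (F4), it
tends to $0$ locally uniformly.

For $R\ge1$ the functions $R^\mu\tu(Ry,\tau)$ and $R^\mu\tw(Ry,\tau)$ solve
\eqref{eqn-rescaled} and are bounded by $C\tB_0$. By (F4) they are
equicontinuous near $|y|=1$, uniformly in $R$ and in large $\tau$. Their
difference has $L^1$ norm at most $CR^{\mu-N}$. Hence
$\sup_{|y|=R}R^\mu|\tu-\tw|\to0$ as $R\to\infty$, uniformly in large $\tau$. It
follows that $(\tu-\tw)/\tB_\kappa\to0$ uniformly on $\R^N$. Since any two
profiles with positive parameters are comparable, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-tail}]
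For $0<\delta<k$ let
$$w_0=\max\big\{B_{k+\delta}(\cdot,0),\ \min\{u_0,B_{k-\delta}(\cdot,0)\}\big\}.$$
For large $|x|$ we have
$|B_{k\pm\delta}-B_k|(x,0)\ge c_\delta|x|^{-\mu-2}$. Therefore
$u_0-w_0\in L^1$, and \eqref{eqn-Hk} holds with $\kappa=k-\delta$. By
comparison, $\tB_{k+\delta}\le\tw\le\tB_{k-\delta}$. We apply Theorems
\ref{thm-nonint} and \ref{thm-uniform}, noting that condition (i) does not
involve $\kappa$. It remains to let $\delta\to0$, since
$\tB_{k\pm\delta}/\tB_k\to1$ uniformly.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-threshold}]
The function $\lambda\mapsto M(u_0+\lambda f)$ is nondecreasing, and it is
continuous by (F2). It vanishes for small $\lambda$ by \eqref{eqn-open}. If $w$
is the solution with datum $f$, then
$u_\lambda(T)\ge\lambda w(\lambda^{m-1}T)\not\equiv0$ for large $\lambda$. So
the zero set is an interval $[0,\lambda^*]$ with $0<\lambda^*<\infty$, and this
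gives (iii). For $\lambda<\lambda^*$, condition (iv) of Theorem
\ref{thm-uniform} holds. If condition (i) of that theorem held at $\lambda^*$,
then \eqref{eqn-open} would give $M(u_0+(\lambda^*+\ep)f)=0$, which is false.
\end{proof}

\begin{rem}
For some data the criterion reduces to a mass inequality. Let $m>m_*$, and let
$u_0$ be bounded and radial and satisfy \eqref{eqn-H}. Suppose that
$u_0\le B_0(\cdot,0)$ in some ball and $u_0\ge B_0(\cdot,0)$ outside it. Put
$I=\int(u_0-B_0(\cdot,0))$. Then $\tu$ converges uniformly to a smooth
Barenblatt profile if and only if $I<0$.

Indeed, if $I\le0$, then $\int_{D_r}(u_0-B_0(\cdot,0))\le0$ for all $r$. Hence
$\Gamma*u_0\le\Gamma*B_0(\cdot,0)$ and $M=0$. If $I<0$, the same argument
applies after adding a small radial function supported outside the ball, so
(iv) holds. If $I\ge0$, then \eqref{eqn-k} forces $M>0$ or $k=0$.
\end{rem}

\section{Appendix}

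Here we prove Lemma \ref{lem-dual}. Maximizing over $\xi\ge0$ shows that, for
$H,Q\ge0$,
\begin{equation}\label{eqn-young}
\xi^mH-\xi\,Q\le(1-m)\,m^{\frac m{1-m}}\,H^{\frac1{1-m}}\,Q^{-\frac m{1-m}},
\end{equation}
with equality when $\xi>0$ and $Q=m\xi^{m-1}H$. The optimal test function will
therefore solve the adjoint of the linearized equation.

\begin{proof}[Proof of Lemma \ref{lem-dual}]
(i) An admissible $\varphi$ is nonnegative. So the distributional Laplacian of
its extension by zero is at least $\one_{D_R}\Delta\varphi$. We mollify
$\varphi$ in $x$, use it as a test function in \eqref{eqn-u}, and pass to the
limit. This gives
$$\int u(t)\,\varphi(t)-\int u_0\,\varphi(0)\ge
\int_0^t\!\!\int_{D_R}\big(u\,\varphi_s-u^m|\Delta\varphi|\big)\,dx\,ds .$$
By \eqref{eqn-young}, the right side is at least $-\cC(\varphi)$.

(ii) Every admissible $\varphi$ with $\varphi(t)=\psi_R$ satisfies
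$0\le\varphi\le\psi_R$. By the $L^1$ contraction in $D_R$, it is thus enough to
treat data $0\le u_0\in C_c^\infty(D_R)$. For $\ep>0$, let $v$ solve
$v_s=\Delta v^m$ in $D_R\times(0,t]$, with initial value $u_0+\ep$ and lateral
value $\ep$. Then $v\ge\max\{u_R,\ep\}$. The data are compatible to all orders,
so $v$ is smooth on $\overline{D_R}\times[0,t]$. Put $a=mv^{m-1}$, and solve
backward in time
$$\varphi_s+a\,\Delta\varphi=0\ \mbox{ in } D_R\times[0,t),\qquad
\varphi=0\ \mbox{ on }\partial D_R\times[0,t],\qquad\varphi(t)=\psi_R .$$
Since $\Delta\psi_R=0$ near $\partial D_R$, these data are also compatible to
all orders, and $\varphi$ is smooth up to the boundary.

The function $H=-\Delta\varphi=\varphi_s/a$ solves $H_s+\Delta(aH)=0$. It
vanishes on the lateral boundary, and $H(t)=h\ge0$. By the maximum principle
$H\ge0$, so $\varphi$ is admissible. From $0\le\varphi\le\psi_R$ we get
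$$\int_{D_R}H(s)=\int_{\partial D_R}|\partial_\nu\varphi(s)|
\le\int_{\partial D_R}|\partial_\nu\psi_R|=\int h .$$
Both $\varphi$ and $v^m-\ep^m$ vanish on $\partial D_R$. Green's formula and
the case of equality in \eqref{eqn-young} now give
\begin{align*}
\int v(t)\,\psi_R-\int(u_0+\ep)\,\varphi(0)
&=\int_0^t\!\!\int_{D_R}\big(v\,\varphi_s-(v^m-\ep^m)H\big)\,dx\,ds\\
&=-\,\cC(\varphi)+\ep^m\int_0^t\!\!\int_{D_R}H\,dx\,ds .
\end{align*}
In particular $\cC(\varphi)<\infty$, and
$$\int u_R(t)\,\psi_R\le\int u_0\,\varphi(0)-\cC(\varphi)
+\ep\int\psi_R+\ep^m\,t\int h .$$
Taking $\ep$ small finishes the proof.
\end{proof}

\end{document}
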